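# Short proofs of exponential slowdown for the geodesic-biased random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beliayeu, Chmel, Narayanan and Petr showed that steering a random walk along shortest paths at some vertices can make its hitting time stretched-exponential. They proved this both for a single steering vertex and for graphs of maximum degree 3. We prove both theorems, with better bounds, by checking one step of the walk against an explicit function. The degree-3 example is a chain of pentagons. We also answer the two questions that close their paper.

## 1. Introduction

Let $G$ be a connected simple graph on $n$ vertices, with a start $a$, a target $b$ and a set $\mathcal X$ of *excited* vertices. From an unexcited vertex, the *geodesic-biased random walk* moves to a uniformly random neighbour. From an excited vertex, it takes one step along a fixed shortest path to $b$. Write $X_0=a,X_1,\dots$ for the walk and $\tau$ for the first time it hits $b$.

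### Previous results

Beliayeu, Chmel, Narayanan and Petr [1, Theorems 1.1 and 1.2] proved that each of the following holds for infinitely many $n$.

- **(A)** There is an example with $\mathcal X=\{a\}$ and $\mathbb E\tau=\Omega\big(\exp(n^{1/4}\log n/100)\big)$.
- **(B)** There is an example of maximum degree 3 with $|\mathcal X|=O(\sqrt n)$ and $\mathbb E\tau=\Omega\big(\exp(n^{1/4}/100)\big)$.

Their proof of (A) is an induction on hitting times, using gambler's ruin and estimates for factorials. Their proof of (B) uses a renewal argument, an induced Markov chain, gambler's ruin, a split into short and long excursions, and a Chernoff bound. I know of no other proofs and no better bounds.

### What is new

We use none of these tools, and we prove stronger statements.

**Theorem 1.** For infinitely many $n$ there is an $n$-vertex example with $\mathcal X=\{a\}$ and
$$\mathbb E\tau\ \ge\ 2^{\,n^{1/3}-1}.$$

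**Theorem 2.** For all integers $k\ge1$ and $n>5k$ there is an $n$-vertex example of maximum degree 3 with $|\mathcal X|=k$ and
$$\mathbb E\tau\ \ge\ 14\big((4/3)^k-1\big).$$

Theorem 1 implies (A), because $n^{1/4}\log n=o(n^{1/3})$. Theorem 2 with $k=\lfloor\sqrt n\rfloor$ implies (B) for every $n\ge26$, with $\sqrt n$ in place of $n^{1/4}$. With $k=\lfloor (n-1)/5\rfloor$ it gives $\mathbb E\tau\ge e^{\Omega(n)}$. In both examples each excited vertex has a unique shortest path to $b$, so no tie-breaking is involved.

Section 2 contains the complete proofs. The graph for Theorem 2 is new in this problem. The graph for Theorem 1 is a variant of the one in [1], and the exponent $1/3$ could also be reached by retuning the parameters there. For that theorem the contribution is the short proof.

Section 3 proves upper bounds that answer the two questions in [1]. It is not needed for Theorems 1 and 2.

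## 2. The proofs

The *drift* of a function $f:V(G)\to\mathbb R$ at a vertex $x$ is the expected change of $f$ in one step from $x$. We use the following standard observation, known as the additive drift theorem (see [2], and [3] for its history).

**Lemma.** If the drift of $f$ is at most $c>0$ at every vertex the walk can visit before time $\tau$, then $\mathbb E\tau\ge (f(b)-f(a))/c$.

*Proof.* We may assume $\mathbb E\tau<\infty$. As $f$ is bounded, we may take expectations term by term in the telescoping sum, which gives
$$f(b)-f(a)=\sum_{t\ge0}\mathbb E\big[(f(X_{t+1})-f(X_t))\,\mathbf 1_{\{\tau>t\}}\big]\le c\sum_{t\ge0}\mathbb P(\tau>t)=c\,\mathbb E\tau.\qquad\square$$

### Proof of Theorem 1

Fix $m\ge2$ and take a path $a=v_0,v_1,\dots,v_m=b$. Join each of $v_1,\dots,v_{m-1}$ to $a$ by $m$ new *side paths* of length $m$, all internally disjoint. Then
$$n=m+1+m(m-1)^2\le m^3.$$
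A path from $a$ to $b$ that uses a side path has length greater than $m$. So from the only excited vertex $a$, the walk moves to $v_1$.

Put $f(a)=0$ and $f(v_i)=2^{i-1}$ for $1\le i\le m$, and extend $f$ linearly along each side path.

- At $a$ the drift is $1$.
- Inside a side path the drift is $0$, by linearity.
- At $v_i$, where $0<i<m$, the step to $v_{i+1}$ gains $f(v_i)$, and each of the $m$ steps into a side path loses $f(v_i)/m$. These cancel. The remaining step, to $v_{i-1}$, is a loss, so the drift is negative.

The Lemma gives $\mathbb E\tau\ge2^{m-1}\ge2^{\,n^{1/3}-1}$. $\square$

### Proof of Theorem 2

Take the path $0,1,\dots,n-1$, with $a=0$ and $b=5k$. The vertices beyond $b$ play no role. For each $0\le i<k$, add the edge $\{5i,5i+4\}$ and excite the vertex $5i+1$. This makes a chain of pentagons of maximum degree 3, shown here with the excited vertices starred.

```
       2           7
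     /   \       /   \
    1*    3     6*    8
    |     |     |     |
a = 0-----4-----5-----9-----10-- ... --5k = b
```

Every path from $5i+1$ to $b$ passes through $5i+4$, which is two steps away via $5i$ and three steps away via $5i+2$. So from $5i+1$ the walk moves to $5i$.

For each $i\ge0$, let $f$ take the values $21,21,22,23,24$, multiplied by $(4/3)^i$, at the vertices $5i,\dots,5i+4$. In units of $(4/3)^i$, the values on and next to the $i$-th pentagon are as follows (the first column is absent when $i=0$).

| vertex | $5i-1$ | $5i$ | $5i+1$ | $5i+2$ | $5i+3$ | $5i+4$ | $5i+5$ |
|---|---|---|---|---|---|---|---|
| $f$ | 18 | 21 | 21 | 22 | 23 | 24 | 28 |

The forced step from $5i+1$ does not change $f$. At $5i$ (for $i\ge1$), $5i+2$, $5i+3$ and $5i+4$, the value of $f$ is the average over the neighbours:
$$21=\frac{18+21+24}{3},\qquad 22=\frac{21+23}{2},\qquad 23=\frac{22+24}{2},\qquad 24=\frac{21+23+28}{3}.$$
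So the drift is $0$ at $1,\dots,5k-1$. At the vertex $0$ it is $\frac{21+24}{2}-21=\frac32$. The Lemma gives
$$\mathbb E\tau\ge\tfrac23\big(21\,(4/3)^k-21\big)=14\big((4/3)^k-1\big).\qquad\square$$

It is folklore that one-way edges can make hitting times in directed graphs exponential. The pentagon lets correct advice create such an edge: the long way round each pentagon can be traversed only in the direction away from $b$.

## 3. Upper bounds

Two questions are posed in [1, Section 3].

1. Where, between $\exp(n^{1/4}\log n/100)$ and $\exp(n\log n)$, does the largest possible value of $\mathbb E\tau$ lie?
2. Is $\mathbb E\tau$ polynomially bounded when the maximum degree and the number of excited vertices are both bounded?

**Theorem 3.** Let $D=\sum_{x\in\mathcal X}\deg x$. Every geodesic-biased walk on a connected $n$-vertex graph satisfies
$$\text{(i)}\quad \mathbb E\tau\le n\,3^n,\qquad\qquad \text{(ii)}\quad \mathbb E\tau\le 2|E(G)|\,n^{D+1}.$$

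By (i) and Theorem 2, the answer to the first question is $e^{\Theta(n)}$, even for graphs of maximum degree 3.

By (ii), the answer to the second is yes: maximum degree $\Delta$ and $k$ excited vertices give $\mathbb E\tau\le\Delta n^{k\Delta+2}$. In particular, (A) cannot hold with bounded degree, and the exponent in Theorem 2 is optimal up to a factor $O(\log n)$ for every $k$.

*Proof of (i).* From any vertex there is a shortest path $y_0,\dots,y_\ell=b$ that takes the prescribed step at each excited vertex, because prescribed steps reduce the distance to $b$. As is well known, no vertex is adjacent to more than three vertices of a shortest path, since otherwise the path could be shortened. Hence $\sum_i\deg y_i\le3n$.

Every positive integer $d$ satisfies $d\le3^{d/3}$. So the walk follows this path with probability at least $\prod_{i<\ell}(\deg y_i)^{-1}\ge3^{-n}$. Thus, wherever the walk is, it hits $b$ within the next $n$ steps with probability at least $3^{-n}$, and (i) follows. $\square$

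*Proof of (ii).* We may assume $b\notin\mathcal X$. Call a step $x\to y$ *allowed* if it has positive transition probability. All allowed steps out of $x$ are taken the same expected number of times during the first $\tau$ steps. Call this number $u(x)$. It is finite by (i), and
$$u(b)=0,\qquad \mathbb E\tau\le 2|E(G)|\max_x u(x).$$
List the vertices as $x_1=b,x_2,\dots,x_n$ so that $u_j=u(x_j)$ is nondecreasing. Let $e_j$ be the number of excited neighbours of $x_j$, so that $\sum_je_j=D$. Put $c_j=1+\sum_{i\le j}e_iu_i$. We claim that
$$u_{j+1}-u_j\le c_j\qquad(1\le j<n).\tag{1}$$

Let $S=\{x_1,\dots,x_j\}$. The number of times the walk enters $S$, minus the number of times it leaves $S$, is at most $1$. We bound the expectation of this difference from below by considering each edge $xy$ with $x\in S$ and $y\notin S$.

- If $y\to x$ is allowed, the edge contributes at least $u(y)-u(x)\ge u_{j+1}-u_j\ge0$. There is at least one such edge, because $b$ can be reached from $x_{j+1}$ by allowed steps.
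- Otherwise $y$ is excited, and the edge contributes at least $-u(x)$. These edges together contribute at least $-\sum_{i\le j}e_iu_i$.

Hence $u_{j+1}-u_j-\sum_{i\le j}e_iu_i\le1$, which is (1).

Since $u_1=0$ and $c_j$ is nondecreasing, (1) gives $u_{j+1}\le(n-1)c_j$. By Bernoulli's inequality,
$$c_{j+1}=c_j+e_{j+1}u_{j+1}\le\big(1+(n-1)e_{j+1}\big)c_j\le n^{e_{j+1}}c_j.$$
As $c_1=1$, every $c_j$ is at most $n^D$. Therefore $u_n\le n^{D+1}$, and (ii) follows. $\square$
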